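\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bi}{{\boldsymbol i}}
\newcommand{\bj}{{\boldsymbol j}}
\newcommand{\ba}{{\boldsymbol a}}
\newcommand{\bb}{{\boldsymbol b}}
\newcommand{\p}{\mathfrak p}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\E}{\mathsf E}
\newcommand{\F}{\mathsf F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\tA}{\widetilde A}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Sym}{Sym}
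\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\gdim}{gdim}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\id}{id}

\title{2-Verma modules, Hochschild homology and colored tangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Naisse and Vaz that closing a braid in their parabolic 2-Verma module is the Hochschild homology functor. The result holds for all exterior colors and over any commutative ring, and it identifies their spectral sequence with Rasmussen's. It follows from an equivalence between the 2-Verma module and the Ext category of singular Soergel bimodules. Over $\bQ$, we then extend the link homology to all colored oriented tangles, with invariance under every Reidemeister move.
\end{abstract}

\maketitle

\section{Introduction}

The triply graded link homology of Khovanov and Rozansky~\cite{KR} can be computed by applying Hochschild homology to a complex of Soergel bimodules~\cite{Kh}. Lifting work of Queffelec and Sartori~\cite{QS}, Naisse and Vaz~\cite{NV} obtained the same homology from a categorified parabolic Verma module for $\gl_{2n}$. This 2-Verma module is built from KLR algebras with one extra odd generator, the floating dot.

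\smallskip

The comparison in \cite[Theorem B]{NV} goes through the MOY relations and concerns closures of uncolored braids. Naisse and Vaz conjectured that it comes from an isomorphism between their closure functor $\Phi$ and Hochschild homology \cite[Conjecture 4.8]{NV}. They also proposed reduced and colored versions without proof, and constructed a spectral sequence without identifying it with Rasmussen's~\cite{Ra}. We settle these questions and then remove the restriction to braids.

\subsubsection*{Outline and main results}

A weight of the Verma module determines two compositions $\ba,\bb$ of the same integer, and hence two rings $R^\ba,R^\bb$ of partially symmetric polynomials. We attach a singular Bott--Samelson bimodule $B_\bi$ to each sequence $\bi$ of simple roots. The floating dot becomes the class of the first order neighborhood of the diagonal in the plane.

\begin{thma}[Theorem~\ref{thm:ext}, Corollary~\ref{cor:equiv}]
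Over any commutative ring, the algebra $R_\p^\beta(\nu)$ of \cite{NV} is isomorphic to $\bigoplus_{\bi,\bj}\Ext^*_{R^\bb\otimes R^\ba}(B_\bi,B_\bj)$. Its graded projective modules correspond to sums of singular Soergel bimodules, with all Ext classes as morphisms.
\end{thma}

This cannot be strengthened to a quasi-isomorphism of dg-algebras (Proposition~\ref{prop:nonformal}). Theorem A is compatible with the categorical action, which leads to the following.

\begin{thmb}[Theorems~\ref{thm:HH} and~\ref{thm:dN}, Corollaries~\ref{cor:conj} and~\ref{cor:ras}]
Over any commutative ring and for all exterior colors, the functor $\Phi$ is isomorphic to Hochschild homology, after regrading. Its reduced version is isomorphic to partial Hochschild homology. Over $\bQ$, the 2-Verma module therefore computes colored HOMFLY-PT homology, and the reduced uncolored spectral sequence of \cite{NV} is isomorphic to Rasmussen's.
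\end{thmb}

Under Theorem A, the divided powers of the functor $\E_0$ become partial traces. We show that they define a trace in the sense of Joyal, Street and Verity~\cite{JSV}, and deduce our last result.

\begin{thmc}[Theorem~\ref{thm:tangles}]
Over $\bQ$, every diagram of a framed oriented tangle colored by positive integers determines a bounded complex of projective $R^\beta_\p(\nu)$-modules, whose homotopy type is an isotopy invariant. These complexes define a ribbon functor. On links it gives colored HOMFLY-PT homology, computed from an arbitrary diagram.
\end{thmc}

\subsubsection*{Earlier work}

Colored HOMFLY-PT homology of braid closures is due to Mackaay--Sto\v si\'c--Vaz~\cite{MSV1} and Webster--Williamson~\cite{WW}; see \cite{Ca} for an algebraic account. Ballinger and Conners~\cite{BC} recently extended uncolored HOMFLY-PT homology to oriented tangles, over $\bZ$, using Ext-Soergel bimodules and a Markov theorem for tangles. Theorem C treats all exterior colors, by a different argument and over $\bQ$ only. Partial traces on complexes over the derived category of bimodules appear in \cite{Ca,Ho}.

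The Levi part of our action is the flag 2-representation of Khovanov and Lauda~\cite{KL3}, which goes back to~\cite{CR} for $\mathfrak{sl}_2$. Ext groups of Soergel bimodules were described diagrammatically by Li~\cite{Li} for dihedral groups. A different geometric model for floating dots, in Borel--Moore homology, is given in~\cite{MS}, which also describes a coherent model for $\mathfrak{sl}_2$ due to Rouquier.

\section{Parabolic 2-Verma modules}

\subsection{The algebras}

Fix a commutative ring $\Bbbk$ and integers $\ell,k\ge1$ and $m\ge0$. The simple roots of $\gl_{\ell+k}$ are indexed by $I=\{1-\ell,\dots,k-1\}$, and $\p$ is the parabolic subalgebra whose Levi factor omits the root $0$. The highest weight is $\mu=((\beta)^\ell,m,(0)^{k-1})$ with $\beta$ formal. We write $\mu=\beta$ if $m=0$; the case $m>0$ is needed for reduced homology. For $\nu=\sum\nu_i\alpha_i$ we define integers $n_p$ by
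\[
\mu-\nu=(\beta-n_{-\ell},\dots,\beta-n_{-1},n_1,\dots,n_k).
\]
We write $i\to p$ if $p=i+1>0$ or $p=i-1<0$. For $i\neq0$ there is one such $p$, denoted $i^+$. Adding $\alpha_i$ to $\nu$ raises $n_p$ by one when $i\to p$, and lowers $n_i$ by one when $i\ne0$.

The KLR algebra $R(\nu)$ of \cite{KL1,Ro} is generated by idempotents $1_\bi$, dots, and crossings $\tau_s$. We let $x_s$ be $(-1)^{i_s}$ times the dot on strand $s$. The algebra $R_\p(\nu)$ has a further generator $\omega$, the floating dot. It commutes with the idempotents, the dots and the $\tau_s$ for $s\ge2$, and it satisfies
\begin{equation}\label{eq:omega}
\omega1_\bi=0\ \text{ if }i_1\ne0,\qquad \omega^2=0,\qquad \omega\tau_1\omega\tau_1+\tau_1\omega\tau_1\omega=0 .
\end{equation}
Put $S=\Bbbk[t_1,\dots,t_m]$ and $f(z)=z^m+t_1z^{m-1}+\dots+t_m$. Let $\tA(\nu)$ be the quotient of $R_\p(\nu)\otimes S$ by the elements $1_\bi$ with $i_1\notin\{0,1\}$ and $f(x_1)1_\bi$ with $i_1=1$. Then
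\[
A(\nu):=\tA(\nu)\otimes_S\Bbbk
\]
is the cyclotomic algebra $R_\p^\mu(\nu)$ of \cite{NV}. We give $t_j$ degree $q^{2j}$, the KLR generators their usual degrees, and $\omega$ degree $hq^{-2m-2}$. The substitution $h\mapsto h\lambda^2q^2$ gives the grading of \cite{NV}. By the basis theorem of \cite{NV2}, each graded piece is a finitely generated $\Bbbk$-module.

For $N\ge m$, the differential $d_N$ on $A(\nu)$ is the odd derivation that kills dots and crossings and sends $\omega 1_\bi$ to $(-x_1)^{N-m}1_\bi$ when $i_1=0$. Reflecting diagrams, with Koszul signs, is an anti-automorphism that commutes with $d_N$. We use it to work with right modules.

\subsection{The categorical action}

Let $\F_i$ and $\E_i$ be induction and restriction along the map that adds a strand labeled $i$. We omit the normalizing shift that \cite{NV} puts on $\E_i$. Set
\[
\gamma_i=\frac{1-q^{2(n_i-n_{i^+})}}{1-q^2}\quad(i\ne0),\qquad
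\gamma_0=\frac{1+hq^{-2(n_{-1}+n_1+1)}}{1-q^2}.
\]

\begin{thm}[{\cite[Theorem 5.17]{NV2}, \cite[Theorem 3.4]{NV}}]\label{thm:NV}
The functors $\F_i,\E_i$ on $A$-modules are exact, and $\E_i\F_j\cong q^{-\alpha_i\cdot\alpha_j}\F_j\E_i$ for $i\ne j$. On $A(\nu)$-modules, the identity $\E_i\F_i=q^{-2}\F_i\E_i+\gamma_i\id$ is realized by a short exact sequence if $i=0$. If $i\neq0$ it is realized by a direct sum decomposition, after moving negative terms to the other side.
\end{thm}

Over a field, this determines $\gdim 1_\bj A1_\bi$ recursively: one moves each $\E$ to the right until it kills $A(0)=\Bbbk$.

\section{An action on modules over polynomial rings}

Modules are graded and direct sums are countable. Rational functions of $z$ are expanded at infinity, and $\res$ is the coefficient of $z^{-1}$. We write $s$ for the exchange of two variables $x,y$, and $\partial=(1-s)/(x-y)$.

\subsection{Dots and crossings}

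If all $n_p\ge0$, let $O_\nu=\bigotimes_p\Sym_{n_p}$ be the polynomial ring on the coefficients of monic polynomials $P_p(z)$ of degrees $n_p$. Otherwise let $O_\nu=0$. With the convention $P_0=0$, define
\[
F_iM=M[x]/(P_i(x))
\]
for an $O_\nu$-module $M$. The ring $O_{\nu+\alpha_i}$ acts on it through the polynomials
\[
P_i'=P_i/(z-x)\ \ (i\ne0),\qquad P'_p=(z-x)P_p\ \ (i\to p),\qquad P_p'=P_p\ \text{ otherwise}.
\]
The functor $F_i$ is exact, so it acts on Ext groups. It preserves the series $P_+/P_-$, where $P_\pm=\prod_{\pm p>0}P_p$. We make $O_\nu$ an $S$-algebra by sending $f$ to the polynomial part of this series. Then $O_0=S$, and we put
\[
B_\bi=F_{i_r}\cdots F_{i_1}S,\qquad B_\nu=\textstyle\bigoplus_{\bi}B_\bi ,
\]
where $\bi$ runs over the sequences of weight $\nu$. Each $B_\bi$ is free over $S$ and finitely generated over $O_\nu$.

The module $F_jF_iM$ is a quotient of $M[x,y]$, where $x$ belongs to $F_i$ and $y$ to $F_j$. Define $\tau\colon F_jF_i\to F_iF_j$ by $\pm\partial$ if $i=j$, by $\pm(x-y)$ if $j\to i$, and by $1$ otherwise. The signs are those of the polynomial representation of \cite[\S2.3]{KL1}, written in the variables $x_s$. These maps descend to the quotients. For $i=j$, the relations are generated by the coefficients of the remainder of $P_i$ modulo $(z-x)(z-y)$, which are symmetric. For $j\to i$, the two sets of relations are $(P_i(x),P_j(y))$ and $((x-y)P_i(x),P_j(y))$. The KLR relations hold because they hold before taking quotients.

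As defined, $\tau$ has degree $-2$, $2$ or $0$ in the three cases. To give it the KLR degree, we shift $F_i$ down by $\nu_j$ when $j\to i$.

\subsection{Floating dots}

In $O_{\alpha_0}$ write $P_{-1}=z-x$ and $P_1=(z-x)f+g$. Then $O_{\alpha_0}=S[x,g]$ and $F_0S=O_{\alpha_0}/(g)$. Let $\omega\in\Ext^1(F_0S,F_0S)$ be the class of
\begin{equation}\label{eq:ext}
0\to O_{\alpha_0}/(g)\xrightarrow{\ g\ }O_{\alpha_0}/(g^2)\to O_{\alpha_0}/(g)\to0 .
\end{equation}

\begin{prop}
Sending $\omega1_\bi$ to $F_{i_r}\cdots F_{i_2}(\omega)$ for $i_1=0$ extends the KLR action to a homomorphism of bigraded $S$-algebras $\varphi\colon\tA(\nu)\to\Ext^*_{O_\nu}(B_\nu,B_\nu)$, where $h$ counts the Ext degree.
\end{prop}

\begin{proof}
The cyclotomic relations hold since $F_1S=S[x]/(f(x))$ and $F_iS=0$ for $i\ne0,1$. The class $\omega$ commutes with $x_1\in O_{\alpha_0}$. It commutes with the other dots and with $\tau_2,\tau_3,\dots$ by naturality. Also $\Ext^2(F_0S,F_0S)=0$, so $\omega^2=0$.

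The last relation in \eqref{eq:omega} is to be checked on $M=F_0^2S=S[x_1,x_2]$. Let $Z\subset M$ be the subring of symmetric polynomials. Writing $P_1=P_{-1}f+g_1z+g_2$ gives $O_{2\alpha_0}=Z[g_1,g_2]$. Since $M$ is $Z$-free and killed by $g_1,g_2$,
\[
\Ext^*(M,M)=\End_Z(M)\otimes\textstyle\bigwedge(\xi_1,\xi_2).
\]
The class $w=F_0(\omega)$ commutes with $x_1,x_2$, so $w\in M\xi_1+M\xi_2$. Put $w'=\partial(w)$. Then $w'^2=0$ and $s(w)=w-(x_1-x_2)w'$. As operators,
\[
w\partial w\partial=ww'\partial,\qquad \partial w\partial w=w'(w'+s(w)\partial)=w'w\partial,
\]
and the sum of these is zero.
\end{proof}

We need to control a floating dot that has been moved to the last strand. Define classes in the image of $\varphi$ by
\[
\theta_\emptyset=\omega,\qquad\theta_{\bj i}=\tau\circ F_i(\theta_\bj)\circ\tau,\qquad\text{so that }\ \theta_\bj\in\Ext^1(F_0B_\bj,F_0B_\bj).
\]
Let $M$ be an $O_\nu$-module and write $P=P_{-1}$ and $Q=P_1$. The corresponding polynomials $P',Q'$ over $O_{\nu+\alpha_0}$ act on $L=F_0M=M[x]$ as $(z-x)P$ and $(z-x)Q$. Given an extension $e\colon 0\to L\to E\to L\to0$ and $w\in L$, choose lifts $\tilde p,\tilde q\in E[z]$ of $Pw$ and $Qw$. Then $P'\tilde q-Q'\tilde p$ lies in $L[z]$, and we put
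\[
r(e)(w)=(P'\tilde q-Q'\tilde p)|_{z=x}\in L .
\]
This does not depend on the lifts.

\begin{lem}\label{lem:theta}
We have $r(\theta_\bj)=\pm\id$ for every $\bj$.
\end{lem}

\begin{proof}
For \eqref{eq:ext} take $\tilde p=w$ and $\tilde q=fw$. Then $P'\tilde q-Q'\tilde p=-gw$, so $r(\omega)=-\id$.

Suppose that $r(e)=c\cdot\id$ with $c=\pm1$, and let $e'=\tau F_i(e)\tau$. Let $\hat P,\hat Q$ be the polynomials of $F_iM$, and $P'',Q''$ those of $F_iE$. By the description of pullbacks and pushouts, $r(e')(w)$ is computed as follows. Lift $\tau(\hat Pw)$ and $\tau(\hat Qw)$ to $\hat p,\hat q\in (F_iE)[z]$. Apply $\tau$ to $P''\hat q-Q''\hat p$. Then substitute for $z$ the variable of the outer $F_0$. If $|i|\ge2$, the functor $F_i$ leaves $P,Q$ unchanged and $\tau=1$, so $r(e')=c\cdot\id$.

Let $i=-1$, with variable $y$; the case $i=1$ is symmetric. The first $\tau$ is $y-x$, up to sign, and the second is the projection. Represent $w$ by an element of $L[y]$, and choose lifts $\tilde w,\tilde p,\tilde q$ of $w,Pw,Qw$. In $(F_iL)[z]$ we have
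\[
(y-x)\hat Pw=P''w-Pw,\qquad (y-x)\hat Qw=Q'w-(z-y)Qw .
\]
So we can take $\hat p=P''\tilde w-\tilde p$ and $\hat q=Q'\tilde w-(z-y)\tilde q$. Since $Q''=Q'$ and $(z-y)P''=P'$, we get $P''\hat q-Q''\hat p=-(P'\tilde q-Q'\tilde p)$. Hence $r(e')=\pm \id$.

Let $i=0$, with outer variable $y$. Then $\partial(\hat Pw)=Pw_1$ and $\partial(\hat Qw)=Qw_1$, where $w_1(z)=\partial((z-x)w)=(z-y)\partial w-w$. Note that $w_1(x)=-s(w)$. Lifting coefficientwise and using the hypothesis on $e$ gives
\[
P''\hat q-Q''\hat p=(z-y)\bigl(-c\,s(w)+(z-x)\delta\bigr)
\]
for some $\delta\in M[x,y,z]$. Apply $\partial$ and put $z=y$. The term with $\delta$ vanishes because $(z-x)(z-y)$ is symmetric. Since $\partial((z-y)v)|_{z=y}=s(v)$ for $v\in M[x,y]$, the other term gives $-cw$.
\end{proof}

\subsection{Commutation relations}

In this subsection $\Bbbk$ is a field. We drop the shift on $F_i$, which has no effect on invertibility.

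The functor $F_i$ is tensor product with the ring
\[
K_i=O_\nu[x]/(P_i(x))=O_{\nu+\alpha_i}[x]/(P'_p(x):i\to p).
\]
On derived categories it has the right adjoint $G_i=\RHom_{O_{\nu+\alpha_i}}(K_i,-)$. For a monic polynomial $U$ over a ring $O$, the form $v\mapsto\res(v/U)$ makes $O[x]/(U(x))$ self-dual. Moreover $P_1'(x)$ is a non-zero-divisor modulo $P'_{-1}(x)$. Therefore
\[
G_iL=L[x]/(P'_{i^+}(x))\quad(i\neq0),\qquad G_0L=K_0\otimes^{\mathbf L}_{O_{\nu+\alpha_0}}L\,[-1].
\]
The second complex is the Koszul complex of $(P'_{-1}(x),P_1'(x))$ on $L[x]$, in cohomological degrees $-1,0,1$. In both formulas $1\in K_i$ is placed in internal degree
\begin{equation}\label{eq:deg}
-2\bigl(\delta_{i0}+\textstyle\sum_{i\to p}n_p\bigr),
\end{equation}
where the $n_p$ belong to the target weight $\nu$ of $G_i$.

We view these functors as objects of derived categories of bimodules. Let $\eta,\varepsilon$ be the unit and counit, and let $\sigma\colon F_jG_i\to G_iF_j$ be the mate of $\tau\colon F_iF_j\to F_jF_i$. In such composites, $x$ is the variable of $G_i$ and $y$ that of $F_j$.

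\begin{prop}\label{prop:comm}
\leavevmode
\begin{enumerate}
\item If $i\ne j$, then $\sigma$ is invertible.
\item Let $i\ne0$, $a=n_i$ and $b=n_{i^+}$. The following maps are invertible:
\begin{align*}
(\sigma,(x^d\eta)_{0\le d<a-b})&\colon F_iG_i\oplus\id^{\oplus(a-b)}\to G_iF_i&&\text{if }a\ge b,\\
(\sigma,(\varepsilon x^d)_{0\le d<b-a})&\colon F_iG_i\to G_iF_i\oplus\id^{\oplus(b-a)}&&\text{if }a\le b.
\end{align*}
\item For $M=B_\bj$, the map $\sigma$ and the adjoints of $x^d$ and $x^d\theta_\bj$ give an isomorphism
\[
F_0G_0M\oplus\textstyle\bigoplus_{d\ge0}\bigl(M\oplus M[-1]\bigr)\xrightarrow{\ \sim\ }G_0F_0M .
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $O$ be the ring of the source weight.

(1) Up to the same cohomological shift, both bimodules are the ring
\[
D=O[x,y]/(P_j(y),\ P_p(x):i\to p),
\]
where $P_j(x)$ is replaced by $(P_j(x)-P_j(y))/(x-y)$ if $i\to j$. There are no higher Tor groups in $G_0F_j$, since the coefficients of the new $P_{\pm1}$ belong to a set of polynomial generators of $K_j$.

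Dots slide through $\tau$, so $\sigma$ is $O[x,y]$-linear. By \eqref{eq:deg}, the degree of the target generator exceeds that of the source generator by $2$ if $i\to j$, and by $0$ otherwise. This is the degree of $\tau$, so $\sigma$ is a scalar. The map $\tau$ is an injection from $D$ or a surjection onto $D$. So if $D\neq0$, then $\tau$ and its mate are nonzero.

(2) This is the relation of \cite{CR,KL3}; we check it in our conventions. With $P=P_i$ and $Q=P_{i^+}$,
\[
F_iG_iO=\frac{O[x,y]}{(Q(x),(y-x)P(y))},\qquad G_iF_iO=\frac{O[x,y]}{((x-y)Q(x),P(y))}.
\]
Here $\eta(1)=Q(x)$ and $\varepsilon(v)=\res v(z,z)/Q(z)$. To compute $\sigma(v)$, multiply $v$ by $(x'-y)(Q(x')-Q(x))/(x'-x)$, apply $\partial$ in $y,y'$, and apply $\varepsilon$ in $x,y$. For $\deg_xv<b$ the result, with the primes removed, is
\[
\pm\sigma(v)=-v+Q(x)\res\frac{v(z,z)-v(z,y)}{(z-y)Q(z)} .
\]
Thus $\sigma$ induces $\pm1$ on the common quotient $O[x,y]/(Q(x),P(y))$. The two kernels have $O$-bases $x^cP(y)$ for $c<b$, and $Q(x)y^d$ for $d<a$. Up to sign, $\sigma$ sends $x^cP(y)$ to $Q(x)$ times the polynomial part of $y^cP(y)/Q(y)$. This part is monic of degree $a-b+c$, or zero if that number is negative. Also $x^d\eta(1)=Q(x)y^d$. Finally, $\varepsilon(x^{c+d}P(y))$ is $0$ for $c+d<b-a-1$ and $1$ for $c+d=b-a-1$. Both claims follow by triangularity.

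(3) Write $P=P_{-1}$, $Q=P_1$ and $u=x-y$. Then $F_0G_0O=D[-1]$ with $D=O[x,y]/(P(x),Q(x))$, and $C=G_0F_0O$ is the Koszul complex of $(uP(x),uQ(x))$ on $O[x,y]$. Its nonzero cohomology is
\[
H^0=\bigl(O[x,y]/(u)\bigr)\kappa,\qquad H^1=O[x,y]/(uP(x),uQ(x)),
\]
where $\kappa$ is the cycle $(Q(x),-P(x))$. We have $uH^1\cong D$ and $H^1/uH^1=O[x]$.

By \eqref{eq:deg}, $\kappa$ has degree $0$. So $\eta(1)$ is a nonzero scalar multiple of $\kappa$, and the maps $x^d\eta$ identify $O[x]$ with $H^0$.

The commutators of $\sigma$ with $x$ and $y$ are $\pm\eta\varepsilon$, which vanishes on $H^1$. So $H^1(\sigma)$ is $O[x,y]$-linear. The image of $1$ is killed by $P(x)$ and therefore lies in $uH^1$. By degree it equals $cu$ with $c\in\Bbbk$. Suppose that $D\ne0$ and $c=0$. Then $\sigma$ factors through $H^0$, so $u\circ\sigma=0$. But $u\circ\sigma$ is the mate of the commutator of $\partial$ with the outer dot, which is $\pm s\ne0$. Thus $H^1(\sigma)$ maps $D$ isomorphically onto $uH^1$. Tensoring with $M$, we obtain a distinguished triangle
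\[
F_0G_0M\oplus M[x]\longrightarrow G_0F_0M\xrightarrow{\ \rho\ }M[x][-1]\longrightarrow .
\]

Let $e\in\Ext^1(F_0M,F_0M)$ have adjoint $e^\flat\colon M[-1]\to G_0F_0M$. The map $\rho e^\flat$ is obtained by applying $\eta$, then the connecting homomorphism of $e$ in Koszul cohomology, and then reducing modulo $u$. Up to a nonzero scalar, this is the definition of $r(e)|_M$. By Lemma~\ref{lem:theta}, the adjoints of the $x^d\theta_\bj$ split the triangle.
\end{proof}

\section{The 2-Verma module as an Ext category}

Let $\cC_\nu$ be the full subcategory of the derived category $D(O_\nu)$ whose objects are summands of direct sums of internal and cohomological shifts of the $B_\bi$. The functors $F_i$ preserve these categories. Over a field so do the $G_i$, by Proposition~\ref{prop:comm} and induction starting from $G_iS=0$.

For $i\ne0$ the same holds over any ring. Indeed, over $\bZ$ the maps in (1) and (2) are then maps between free abelian groups of finite rank in each degree, and they are invertible modulo every prime.

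\begin{thm}\label{thm:ext}
For every commutative ring $\Bbbk$, the map $\varphi\colon\tA(\nu)\to\Ext^*_{O_\nu}(B_\nu,B_\nu)$ is an isomorphism, and both sides are free over $S$.
\end{thm}

\begin{proof}
First let $\Bbbk$ be a field. We prove surjectivity by induction on the number of strands; with no strands both sides equal $S$. A class in $\Ext^*(F_iB_\bi,F_jB_\bj)$ is adjoint to a map $B_\bi\to G_iF_jB_\bj$ of some bidegree. By Proposition~\ref{prop:comm} and compactness of $B_\bi$, it is a finite sum of classes of three kinds:
\begin{itemize}
\item $x^dF_i(v)$ with $v\colon B_\bi\to B_\bj$, if $i=j$;
\item $x^d\theta_\bj F_0(v)$ with $v\colon B_\bi\to B_\bj$, if $i=j=0$;
\item the adjoint of $\sigma v$ with $v\colon B_\bi\to F_jG_iB_\bj$.
\end{itemize}
The first two kinds lie in the image by induction. For the third, $G_iB_\bj$ is a summand of a sum of shifted modules $B_{\bj'}$. So $v$ is a finite sum of maps $F_j(v_2)v_1$ with $v_1\colon B_\bi\to F_jB_{\bj'}$ and $v_2\colon B_{\bj'}\to G_iB_\bj$. The corresponding class is $F_j(v_2')\circ\tau\circ F_i(v_1)$, where $v_2'\colon F_iB_{\bj'}\to B_\bj$ is adjoint to $v_2$. Both $v_1$ and $v_2'$ have one strand fewer, so this class lies in the image too.

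Next we compare dimensions. In Proposition~\ref{prop:comm}, $\sigma$ has the degree of a crossing, $\eta$ and $\varepsilon$ have degree zero, and $\theta_\bj$ has degree $hq^{-2(n_{-1}+n_1+1)}$. Hence the series $\gdim\Ext^*(B_\bi,B_\bj)$ satisfy the recursion of Theorem~\ref{thm:NV}, with initial value $\gdim S$ in place of $1$. Therefore
\[
\gdim\Ext^*(B_\nu,B_\nu)=\gdim A(\nu)\cdot\gdim S .
\]
By graded Nakayama, lifts of a basis of $A(\nu)$ generate $\tA(\nu)$ over $S$. So we have surjections $A(\nu)\otimes S\to\tA(\nu)\to\Ext^*(B_\nu,B_\nu)$, and both must be bijective.

Now let $\Bbbk=\bZ$. The module $B_\nu$ is $\bZ$-free and has a finite projective resolution. In each internal degree, $\RHom(B_\nu,B_\nu)$ is thus a bounded complex of finitely generated free abelian groups, and it commutes with base change. The dimensions of its cohomology over a field do not depend on the field. So its cohomology is free and commutes with base change. Since $\varphi$ is bijective over every field, it is bijective over $\bZ$. In the same way $A(\nu)$ is $\bZ$-free and $\tA(\nu)$ is $S$-free. The general case follows by base change.
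\end{proof}

For a composition $\ba$ put $R^\ba=\bigotimes_p\Sym_{a_p}$. A \emph{singular Bott--Samelson bimodule} is a tensor product of the restriction and induction bimodules that merge or split adjacent parts. Their summands are the singular Soergel bimodules.

NilHecke idempotents define divided powers $F_i^{(d)}$ and $G_i^{(d)}$. For $i\ne0$ these move $d$ variables between the positions $i$ and $i^+$, while $F_0^{(d)}M=M\otimes\Sym_d$. For $\ba=(a_1,\dots,a_n)$, we define a word $F_\ba$ of nested cups: for $p=n,\dots,1$ in turn, apply $F_0^{(a_p)}$ and then $F_{\pm1}^{(a_p)},\dots,F_{\pm(p-1)}^{(a_p)}$. Each of the latter functors moves a whole alphabet to an empty position. So for $m=0$, the module $F_\ba S$ is the identity bimodule $R^\ba$, up to a shift.

\begin{cor}\label{cor:equiv}
The functor $Y=\Ext^*(B_\nu,-)$ is an equivalence from $\cC_\nu$ to the category of countably generated bigraded projective $\tA(\nu)$-modules. On $\cC_\nu$ there are natural isomorphisms $\F_iY\cong YF_i$ and $\E_iY\cong YG_i$, compatible with dots, crossings and adjunctions.

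If $m=0$, then $\cC_\nu$ consists of the summands of sums of shifts of all singular Bott--Samelson $(R^\bb,R^\ba)$-bimodules, where $a_p=n_{-p}$ and $b_p=n_p$.
\end{cor}

\begin{proof}
The equivalence follows from Theorem~\ref{thm:ext}, since $Y(B_\bj)=1_\bj\tA(\nu)$, the $B_\bj$ are compact, and idempotents split in $D(O_\nu)$. The map $\F_iY(M)\to Y(F_iM)$ is $v\otimes w\mapsto F_i(v)w$. It respects dots and crossings, and it is bijective for $M=B_\bj$, hence on $\cC_\nu$. Its mate is the adjunction isomorphism $Y(G_iM)\cong\E_iY(M)$.

Let $m=0$. For $i\ne0$ the functor $F_i$ is a split followed by a merge. The functor $F_0$ adds a strand and merges it on both sides. So each $B_\bi$ is a singular Bott--Samelson bimodule. Conversely, increasing $k$ does not change $\cC_\nu$. For large $k$ there are enough empty positions to write every merge and split as a word in the $F_i^{(d)}$ and $G_i^{(d)}$ with $i>0$. Applying such words to $F_\ba S$ gives all singular Bott--Samelson bimodules.
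\end{proof}

It is natural to ask whether the dg-category of the 2-Verma module is itself a category of complexes of bimodules. The next result rules out the obvious lift of Theorem~\ref{thm:ext}.

\begin{prop}\label{prop:nonformal}
Over a field, for $m=0$ and $\ba=\bb=(1,1)$, the graded dg-algebra $\RHom(B_\nu,B_\nu)$ is not formal.
\end{prop}

\begin{proof}
Let $R=\Bbbk[x_1,x_2]$ and $B=R\otimes_{\Sym_2}R$, with corresponding idempotents $e_R,e_B\in A$. The module $B$ is the Koszul complex of two elements $g_1,g_2$ with $g_1$ linear. Put $u=x_1\otimes1-1\otimes x_1$. Then $g_2\in(g_1,u)$, so the cone of $u$ on $B$ is a sum of two shifts of $R$. Thus $R$ lies in the thick subcategory generated by the shifts of $B$.

Formality would give the same statement for $e_RA$ and $e_BA$ in $D(A,0)$. The module $A/Ae_BA$ is killed by $e_B$, so it would be killed by $e_R$. Taking Ext degree zero, $R$ would be a summand of a sum of shifts of $B$. This contradicts the Krull--Schmidt theorem.
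\end{proof}

\section{Link homology}

\subsection{The closure functor is Hochschild homology}

The roots $i>0$ give an action of the Kac--Moody 2-category $\dot{\mathcal U}(\mathfrak{sl}_n)$ on the 2-Verma module with $k=n$, as in \cite[Lemma 4.1]{NV}. Such an action is determined by the adjoint pairs, the dots and the crossings \cite{Ro,Br}. For the functors $F_i,G_i$, these data are those of the equivariant flag 2-representation \cite{KL3}, with the usual rescaling by signs. We write $B(X)$ for the bimodule that it assigns to a 1-morphism $X$. By Corollary~\ref{cor:equiv},
\begin{equation}\label{eq:equiv}
X\,Y(M)\cong Y(B(X)\otimes M),\quad\text{naturally in $X$ and in $M\in\cC_\nu$}.
\end{equation}

Fix colors $\ba=(a_1,\dots,a_n)$, and take $\ell=k=n$ and $m=0$. Let $\F_\ba$ be the word of nested cups in the $\F_i$, and let $\E_\ba$ be its right adjoint. For an endomorphism $X$ of the weight $\ba$, put
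\[
\Phi(X)=\E_\ba X\F_\ba(\Bbbk).
\]
For $\ba=(1,\dots,1)$ this is the closure functor of \cite[\S4.3]{NV}, up to a fixed shift.

For $n\ge2$, the reduced closure $\overline\Phi$ is given by the same formula with $\ell=n-1$, $k=n$ and $m=a_n$. Here the step $p=n$ of $\F_\ba$ uses only $\F_1^{(a_n)},\dots,\F_{n-1}^{(a_n)}$; compare \cite[\S4.5]{NV}. Put $\ba'=(a_1,\dots,a_{n-1})$.

\begin{thm}\label{thm:HH}
Over any commutative ring there are isomorphisms, natural in $X$,
\[
\Phi(X)\cong\HH^*\bigl(R^\ba,B(X)\bigr),\qquad
\overline\Phi(X)\cong\HH^*\bigl(R^{\ba'},B(X)\otimes_{\Sym_{a_n}}\Bbbk\bigr).
\]
\end{thm}

\begin{proof}
In both cases $F_\ba S$ is a shift of $R^\ba$. Working over $\tA$, adjunction and \eqref{eq:equiv} give
\[
\E_\ba X\F_\ba(S)\cong\Hom_{\tA}\bigl(Y(R^\ba),Y(B(X))\bigr)\cong\Ext^*_{O_\nu}(R^\ba,B(X)).
\]
In the unreduced case $O_\nu=R^\ba\otimes R^\ba$ and $S=\Bbbk$, so we are done.

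In the reduced case $O_\nu=R^\ba\otimes R^{\ba'}$, and the last group is $\HH^*(R^{\ba'},B(X))$. The ring $S$ acts on $B(X)$ through $P_+/P_-$, which is the right action of $\Sym_{a_n}$. Induction and restriction commute with $-\otimes_S\Bbbk$. So does this Ext group, because both it and $B(X)$ are projective over $S$ by Theorem~\ref{thm:ext}.
\end{proof}

\begin{cor}\label{cor:conj}
Conjecture 4.8 of \cite{NV} holds over $\bZ$. For every colored braid, the closed Rickard complex in the 2-Verma module is isomorphic, after regrading, to the termwise Hochschild homology of the Rickard complex of singular Soergel bimodules. Over $\bQ$ its homology is the colored HOMFLY-PT homology of \cite{MSV1,WW}.
\end{cor}

\begin{proof}
For a polynomial ring in $d$ variables, self-duality of the Koszul resolution gives a natural isomorphism $\HH^j\cong\HH_{d-j}$, up to a fixed internal shift. The Soergel category of \cite{EK} acts on the 2-Verma module through the categorified Schur algebra. Its composite with $B(-)$ is the realization by Soergel bimodules \cite[\S6]{MSV2}. Theorem~\ref{thm:HH} now gives the conjecture, and naturality gives the statement about complexes.
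\end{proof}

\subsection{The spectral sequence}

Let $W\in O_\nu$ kill two modules $M,M'$. Choose projective resolutions with null-homotopies $H,H'$ of $W$. Then $v\mapsto H'v-(-1)^{|v|}vH$ induces a map
\[
d_W\colon\Ext^j(M,M')\to\Ext^{j-1}(M,M').
\]
It is independent of the choices because $\Ext^{-1}=0$, and it is a derivation for composition. Up to a fixed sign, it sends an extension $0\to M'\to E\to M\to0$ to the map $M\to M'$ induced by the action of $W$ on $E$.

For $N\ge m$ we take the Khovanov--Rozansky potential
\[
W=\res\Bigl(z^{N+1}\frac{d}{dz}\log\frac{P_+}{P_-f}\Bigr).
\]
This is the sum of the $(N+1)$-st powers of the roots of $P_+$, minus the same sum for $P_-f$. It is preserved by each $F_i$ and vanishes in $O_0$, so it kills every $B_\bi$.

As in \cite[\S4.6]{NV}, applying induction and restriction to dg-modules equips $\Phi(X)$ and $\overline\Phi(X)$ with a differential $d_N$.

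\begin{thm}\label{thm:dN}
The isomorphisms of Theorem~\ref{thm:HH} carry $(N+1)d_N$ to $\pm d_W$.
\end{thm}

\begin{proof}
Through $\varphi$, the map $d_W$ is an $S$-linear derivation of $\tA$ that kills dots and crossings. In $O_{\alpha_0}$ we have $P_+/(P_-f)=1+g/((z-x)f)$. Hence
\[
W\equiv-(N+1)\,g\,\res\frac{z^N}{(z-x)f(z)}\pmod{g^2}.
\]
By \eqref{eq:ext} and exactness of the $F_i$, the element $d_W(\omega)$ is $\pm(N+1)$ times this residue. At $f=z^m$ the residue equals $x^{N-m}$. So $d_W$ induces $\pm(N+1)d_N$ on $A$.

The same formula shows that $d_W$ commutes with adding a strand. It therefore commutes with $F_i$ on Ext groups between summands of finite sums of the modules $B_\bj$. The isomorphisms of Corollary~\ref{cor:equiv} used in \eqref{eq:equiv} are $v\otimes w\mapsto F_i(v)w$ and, for $i\neq0$, $v\mapsto\varepsilon F_i(v)$. Since $\varepsilon$ is a module map for $i\ne0$, both commute with $d_W$. Finally, $\E_\ba$ is multiplication by an idempotent that $d_W$ kills.
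\end{proof}

Rasmussen \cite[\S2]{Ra} attaches to a connected braid diagram a reduced complex $\overline C$ with differentials $d_+,d_-,d_v$, for the potential $x^{N+1}$. His spectral sequence is that of the bicomplex $(H(\overline C,d_+),d_v^*,d_-^*)$ \cite[\S5]{Ra}.

\begin{cor}\label{cor:ras}
Let $\Bbbk=\bQ$ and $N\geq1$. For a connected uncolored braid diagram, the reduced closure of the Rickard complex, with the second differential $d_N$, is isomorphic after regrading to Rasmussen's bicomplex marked on the outermost closing strand. In particular the two spectral sequences are isomorphic.
\end{cor}

\begin{proof}
Here $R=\bQ[x_1,\dots,x_n]$, and $O_\nu=\bQ[x_p,x_p']/(\sum x_p-\sum x_p')$ is Rasmussen's external ring of the open braid. For each resolution $X$ of the open braid, his Koszul complex $(L_X,d_+)$ is a free $O_\nu$-resolution of $B(X)$, as observed in \cite{Kh}. The map $d_-$ is a null-homotopy of $W$, and $d_v$ lifts the Rouquier differential. Closing the braid gives $R\otimes_{O_\nu}L_X$, and reducing applies $-\otimes_S\bQ$.

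Let $L$ be the Koszul resolution of $R$. Projection to its top exterior power gives a quasi-isomorphism
\[
\Hom(L,L_X)\to R\otimes_{O_\nu}L_X[1-n],
\]
compatible with $d_v$. The term of $d_W$ that comes from the homotopy on $L$ has no component in the top exterior power. So $d_W$ corresponds to $\pm d_-^*$. The cohomology is $S$-free, so it commutes with reduction. Now apply Theorem~\ref{thm:dN}, and rescale the Hochschild degrees to absorb the signs and the factor $N+1$.
\end{proof}

\section{Colored tangles}

In this section $\Bbbk=\bQ$ and $m=0$. We list the parts of a composition in reverse order, so that the positions $\pm1$ come last.

\subsection{A monoidal category with partial traces}

Let $\cC(\ba,\bb)$ be the category of $(R^\bb,R^\ba)$-bimodules in Corollary~\ref{cor:equiv}. These categories are closed under derived tensor product and under the external product $\boxtimes$.

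Define a strict monoidal category $\cV$ as follows. Its objects are finite sequences of positive integers. If $\ba$ and $\bb$ have the same sum, then $\cV(\ba,\bb)$ is the set of homotopy equivalence classes of bounded complexes over the additive category $\cC(\ba,\bb)$; otherwise it is empty. By Corollary~\ref{cor:equiv}, these are complexes of projective modules in the 2-Verma module. They carry three gradings, and we formally adjoin half-integer shifts.

For a sequence $U$ and $M\in\cC(\ba U,\bb U)$, put
\[
\Tr^U(M)=M\otimes^{\mathbf L}_{R^U\otimes R^U}R^U .
\]
If $U=(d)$, then $\Tr^U$ is a shift of $G_0^{(d)}$, since both are right adjoint, up to shift, to $-\otimes\Sym_d$. So it corresponds to $\E_0^{(d)}$, and it takes values in $\cC(\ba,\bb)$. By iteration every $\Tr^U$ does. Applying it termwise gives maps $\Tr^U\colon\cV(\ba U,\bb U)\to\cV(\ba,\bb)$.

The associativity and symmetry isomorphisms of derived tensor products are natural, so they pass to complexes. They give $\Tr^\emptyset=\id$ and
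\begin{equation}\label{eq:trace}
\begin{gathered}
\Tr^{UV}=\Tr^U\Tr^V,\qquad \Tr^U(X'\boxtimes X)=X'\boxtimes\Tr^U(X),\\
\Tr^U\bigl((X'\boxtimes1)X(X''\boxtimes1)\bigr)=X'\Tr^U(X)X'',\\
\Tr^V\bigl((1\boxtimes Z)X\bigr)=\Tr^U\bigl(X(1\boxtimes Z)\bigr)\quad\text{for }Z\in\cV(U,V).
\end{gathered}
\end{equation}

\subsection{Braiding}

We use the following known facts about Rickard complexes of singular Soergel bimodules.
\begin{enumerate}
\item[(R1)] They are invertible and satisfy the braid relations, up to homotopy \cite[\S2]{HRW}.
\item[(R2)] Up to homotopy, merges and splits slide over and under crossings, and an uncolored crossing acts on the split $(2)\to(1,1)$ by a shift \cite[\S2]{HRW}.
\item[(R3)] The partial trace of a positive or negative uncolored crossing is homotopy equivalent to a shift of the identity bimodule \cite[\S3]{Ho}; see also \cite[Proposition 4.5]{NV}.
\end{enumerate}
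Let $T_{U,V}\in\cV(UV,VU)$ be the complex of the positive braid that exchanges $U$ and $V$.

A morphism of $\cV$ may have higher Ext classes in its differential, so naturality of $T$ does not follow formally from (R2). We deduce it by comparing crossings with permutation bimodules. For ordinary maps of Soergel bimodules this idea is used in \cite{LMRSW}.

\begin{lem}\label{lem:braid}
The morphisms $T_{U,V}$ define a braiding on $\cV$.
\end{lem}

\begin{proof}
We first show that the cohomology of $T_{U,V}$ is a shift of the bimodule that swaps the two tensor factors. This is standard when all colors equal $1$. In general, let $R$ be the full polynomial ring. Sliding complete splits through the crossing shows that $R\otimes_{R^{VU}}H(T_{U,V})$ is a shifted permutation bimodule. Since $R$ is free over $R^{VU}$, the bimodule $H(T_{U,V})$ embeds in this permutation bimodule and is free of rank one on the left. The claim follows.

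Put $O=R^\bb\otimes R^\ba$. For an $O$-module $M$, define
\[
\Psi(M)=T_{\bb,U}\otimes(M\boxtimes R^U)\otimes T_{\ba,U}^{-1}=\Psi(O)\otimes_OM .
\]
The complex $\Psi(O)$ is bounded and $O$-free. By the claim its cohomology is the free $O$-module $R^U\boxtimes O$, in degree zero. So $\Psi(O)$ splits over $O$, and its canonical truncation $\Psi_{\le0}$ commutes with $-\otimes_OM$. We obtain maps of bounded complexes of exact functors
\begin{equation}\label{eq:zigzag}
\Psi\longleftarrow\Psi_{\le0}\longrightarrow R^U\boxtimes- .
\end{equation}
Since the functors are exact, these maps are natural for all morphisms in $D(O)$.

If $M$ is a singular Bott--Samelson bimodule, (R2) shows that $\Psi(M)$ is homotopy equivalent to a module in degree zero. So both maps in \eqref{eq:zigzag} are homotopy equivalences at $M$. This property passes to shifts, sums and summands, and then to bounded complexes over $\cC(\ba,\bb)$ by induction on their length. Hence $T_{\bb,U}(X\boxtimes1)=(1\boxtimes X)T_{\ba,U}$ in $\cV$. Naturality in the other argument is proved in the same way, and the hexagon identities hold by construction.
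\end{proof}

\subsection{Twist and invariance}

Let $s_+$ and $s_-$ be the two shifts in (R3). From now on we multiply $\Tr^U$ by the shift $(s_+s_-)^{-|U|/2}$, where $|U|$ is the sum of the colors. This preserves \eqref{eq:trace}. Put
\[
\Theta_U=\Tr^U(T_{U,U}),\qquad\Theta'_U=\Tr^U(T_{U,U}^{-1}).
\]

\begin{lem}\label{lem:twist}
The family $\Theta$ is natural, $\Theta'=\Theta^{-1}$, and $\Theta_{UV}=T_{V,U}T_{U,V}(\Theta_U\boxtimes\Theta_V)$. Each $\Theta_{(d)}$ is a grading shift.
\end{lem}

\begin{proof}
For $Z\in\cV(U,V)$, Lemma~\ref{lem:braid} and \eqref{eq:trace} give
\[
Z\Theta_U=\Tr^U\bigl(T_{U,V}(1\boxtimes Z)\bigr)=\Tr^V\bigl((1\boxtimes Z)T_{U,V}\bigr)=\Theta_VZ .
\]
The hexagon identities, followed by the braid relation, give
\begin{align*}
\Tr^V(T_{UV,UV})&=(1\boxtimes T_{U,V})(T_{U,U}\boxtimes1)(1\boxtimes T_{V,U})(1\boxtimes\Theta_V\boxtimes1)\\
&=(T_{V,U}\boxtimes1)(1\boxtimes T_{U,U})(T_{U,V}\boxtimes1)(1\boxtimes\Theta_V\boxtimes1).
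\end{align*}
Applying $\Tr^U$ gives the formula for $\Theta_{UV}$. The same arguments apply to $\Theta'$, with the inverse braiding.

By our normalization, $\Theta$ and $\Theta'$ are inverse shifts on $(1)$. By the product formula and (R2), they act on the complete split $(d)\to(1,\dots,1)$ by inverse shifts $\gamma$ and $\gamma^{-1}$. Now use naturality and compose with the complete merge. We find
\[
\textstyle\bigoplus_{[d]!}\Theta_{(d)}\simeq\bigoplus_{[d]!}\gamma\Sym_d ,
\]
where $[d]!$ is the graded rank of $\bQ[x_1,\dots,x_d]$ over $\Sym_d$.

Every singular Bott--Samelson bimodule from $(d)$ to $(d)$ is a sum of shifts of $\Sym_d$. So $\cC((d),(d))$ is a category of projective modules over the graded local ring $\HH^*(\Sym_d)$. As a complex of such modules, $\Theta_{(d)}$ has finitely generated projective cohomology, and is therefore homotopy equivalent to that cohomology. Comparing graded ranks gives $\Theta_{(d)}=\gamma$. Likewise $\Theta'_{(d)}=\gamma^{-1}$. The product formula now gives $\Theta'_U=\Theta_U^{-1}$ for all $U$.
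\end{proof}

We recall two results from category theory. A trace on a braided category with twist $\Theta$, in the sense of \cite{JSV}, is a family of maps $\Tr^U$ satisfying $\Tr^\emptyset=\id$, $\Tr^{UV}=\Tr^U\Tr^V$, the last two lines of \eqref{eq:trace}, the yanking identities $\Tr^U(T_{U,U}^{\pm1})=\Theta_U^{\pm1}$, and the superposing identity
\begin{equation}\label{eq:super}
\Tr^U\bigl((1\boxtimes T^{-1}_{V',U})(X\boxtimes Z)(1\boxtimes T_{V,U})\bigr)=\Tr^U(X)\boxtimes Z\qquad(Z\colon V\to V')
\end{equation}
together with its mirror image.

By \cite{JSV}, such a category $\cV$ embeds fully in a ribbon category $\Int\cV$. The embedding preserves tensor product, braiding and twist, and takes $\Tr$ to the closure of strands. The objects of $\Int\cV$ are pairs $(\ba,U)$, and a morphism $(\ba,U)\to(\bb,V)$ is an element of $\cV(\ba V,\bb U)$. Composition is given by braidings and a partial trace.

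By \cite{Sh}, assigning an object of a ribbon category to each color determines a ribbon functor on colored framed oriented tangles.

\begin{thm}\label{thm:tangles}
There is a ribbon functor from framed oriented tangles, colored by positive integers, to $\Int\cV$. It sends a braid to its Rickard complex. To any tangle it assigns a homotopy class of bounded complexes of projective $R_\p^\beta(\nu)$-modules, where $\nu$ records the colors of the incoming and outgoing ends. A change of framing only shifts the gradings. On a link the homology is colored HOMFLY-PT homology, up to normalization of the gradings.
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:braid} and~\ref{lem:twist}, the category $\cV$ is braided with twist $\Theta$, and yanking holds. Let $X\in\cV(\ba U,\bb U)$. By naturality of $T$, the argument of the trace in \eqref{eq:super} equals
\[
(T_{V',\bb}\boxtimes1)(Z\boxtimes X)(T_{V,\ba}^{-1}\boxtimes1).
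\]
By \eqref{eq:trace} its trace is $T_{V',\bb}(Z\boxtimes\Tr^UX)T^{-1}_{V,\ba}=\Tr^U(X)\boxtimes Z$. The mirror identity is proved in the same way. So $\Tr$ is a trace, and we obtain the ribbon functor by sending the color $d$ to the object $(d)$.

Corollary~\ref{cor:equiv} describes its values as complexes of projective modules, and Lemma~\ref{lem:twist} gives the effect of framing. Up to framing, a link is the closure of a colored braid. Its invariant is then the full trace of the Rickard complex, which is the complex of Corollary~\ref{cor:conj} up to a shift.
\end{proof}

Since the functor is monoidal, the invariant can be computed from any diagram by cutting it into crossings, cups and caps. In particular, it is unchanged by the second Reidemeister move on oppositely oriented strands of any colors.

\end{document}
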